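\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hole}{\diamondsuit}
\newcommand{\eps}{\varepsilon}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\W}{\mathrm{W[1]}}

\title{Covering Indeterminate Strings:\\ Tight Bounds and an Equivalence with $\FPT=\W$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study shortest solid covers of an indeterminate string of length $n$ with $k$ non-solid symbols over an alphabet of size $\sigma$. Crochemore et al.\ found such covers in $2^{\Oh(\sqrt k\log k)}+nk^{\Oh(1)}$ time for partial words, and asked whether all indeterminate strings can be handled equally fast. We prove that they cannot, unless $\FPT=\W$. In fact, a $2^{o(k)}n^{\Oh(1)}$-time algorithm exists \emph{if and only if} $\FPT=\W$. We also determine the role of the alphabet. For $\lambda=\min(\log\sigma,k)$ we solve the problem in $2^{\Oh(\sqrt{k\lambda\log(2k/\lambda)})}+nk^{\Oh(1)}$ time, and hence always in $2^{\Oh(\sqrt n\log n)}$ time. For polynomial alphabets the exponent is optimal up to a constant factor under the $k\times k$ Clique Hypothesis. For $\log\sigma=k^\beta$, $0<\beta<1$, it is optimal up to a factor $k^{o(1)}$ under the Satisfiability Hypothesis. Finally, we show that covering a partial word with $\Oh(\nu^2)$ don't cares is as hard as sparse constraint satisfaction with $\nu$ variables over a domain of size $\nu^{1/5}$. No result relies on the Exponential Time Hypothesis, whose refutation has recently been reported.
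\end{abstract}

\section{Introduction}

An \emph{indeterminate string} is a sequence of non-empty subsets of an alphabet $\Sigma$. One-element subsets are called \emph{solid} symbols and the others \emph{non-solid}. Such strings model sequences in which some letters are only partly known, for example DNA with ambiguity codes. If every non-solid symbol is the don't care $\hole=\Sigma$, the string is a \emph{partial word}.

A \emph{cover} of a text is a string whose occurrences together contain all positions of the text. Covers are the basic form of quasiperiodicity~\cite{AE}, and for an ordinary text the shortest one can be found in linear time~\cite{AFI}. Early work on indeterminate texts assumed a constant alphabet and a constant number of non-solid symbols~\cite{Antoniou}. See~\cite{MS} for a survey.

\textbf{The problem} studied here is to compute the length of a shortest solid cover of an indeterminate string. Different occurrences may read one non-solid symbol differently. For instance, $ab$ covers $a\,\{a,b\}\,\{b,c\}\,a\,\{b,c\}$ through its occurrences at positions 1, 2 and 4. We write $n$ for the length of the text, $k$ for its number of non-solid symbols, and $\sigma=|\Sigma|$. As in~\cite{C}, we have $2\le\sigma\le n$, and non-solid symbols are stored as bit vectors.

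Crochemore, Iliopoulos, Kociumaka, Radoszewski, Rytter and Wale\'n~\cite{C} proved the problem NP-hard and fixed-parameter tractable in $k$. Their algorithm for partial words takes $2^{\Oh(\sqrt k\log k)}+nk^{\Oh(1)}$ time. For general strings their exponential term is $2^{\Oh(k\log k)}$, and they note that it can be lowered to $2^{\Oh(k)}$. For both cases they exclude $2^{o(\sqrt k)}n^{\Oh(1)}$ time under the Exponential Time Hypothesis (ETH). They leave two questions open. Is the general case as easy as that of partial words? And can the logarithmic gap for partial words be closed? We know of no published progress on either.

In October 2026 two preprints reported subexponential algorithms for 3-SAT~\cite{OpenAI,Claude}. If they are correct, the lower bound above has a false premise. Three assumptions have been put forward as replacements for ETH: $\FPT\ne\W$, the $k\times k$ Clique Hypothesis, and the Satisfiability Hypothesis (SH); see~\cite{Molter,MIT} and Section~\ref{sec:hyp}.

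\medskip\noindent\textbf{Our results:}
We settle the first question. In Section~\ref{sec:alg} we give an algorithm with running time
\[
2^{\Oh(\Phi)}+nk^{\Oh(1)},\qquad\text{where }\ \Phi=\sqrt{k\lambda\log(2k/\lambda)}\ \text{ and }\ \lambda=\min(\log\sigma,k).
\]
For polynomial alphabets this extends the partial-word bound of~\cite{C} to all indeterminate strings, and for constant alphabets it improves on that bound. Sections~\ref{sec:w1} and~\ref{sec:hard} prove our main result, Theorem~\ref{thm:main}: over unrestricted alphabets, a $2^{o(k)}n^{\Oh(1)}$-time algorithm exists if and only if $\FPT=\W$. Section~\ref{sec:hard} also contains the other lower bounds of Table~\ref{tab}.

We do not settle the second question, but in Section~\ref{sec:partial} we identify an obstacle. A $2^{\Oh(\sqrt k)}n^{\Oh(1)}$-time algorithm for partial words would solve degree-three constraint satisfaction with $\nu$ variables and domain size $\nu^{1/5}$ in $2^{\Oh(\nu)}$ time. The recent 3-SAT techniques give only $2^{\Oh(\nu\sqrt{\log\nu})}$.

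\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
alphabet & \cite{C} & this paper & optimality of the exponent\\\hline
$\sigma=\Oh(1)$ & $\Oh(k)$ & $\Oh(\sqrt{k\log k})$ & open\\
$\sigma=k^{\Oh(1)}$ & $\Oh(k)$ & $\Oh(\sqrt k\log k)$ & under the $k\times k$ Clique Hypothesis\\
$\log\sigma=\Oh(k^\beta)$, $0<\beta<1$ & $\Oh(k)$ & $\Oh(k^{(1+\beta)/2}\sqrt{\log k})$ & under SH, up to $k^{o(1)}$\\
unrestricted & $\Oh(k)$ & $\Oh(k)$ & equivalent to $\FPT\ne\W$
\end{tabular}
\caption{Exponents in the running time for general indeterminate strings.}
\label{tab}
\end{table}

Our algorithm refines a dichotomy of~\cite{C}: either some occurrence has few non-solid symbols, or few occurrences suffice. Lower bounds for fixed-parameter tractable problems from the W-hierarchy go back to Cai and Juedes~\cite{CJ}. Recent examples are in~\cite{Molter}, and equivalences with $\FPT=\W$ for other problems appear in~\cite{Exactly}. Other borrowed ideas are credited where they are used.

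\section{Preliminaries}

We write $[t]=\{1,\ldots,t\}$ and use binary logarithms. Let $T=T[1]\cdots T[n]$ be an indeterminate string, or \emph{i-string}. We identify a solid symbol with its letter. A solid string $S$ of length $m$ \emph{occurs} at position $i\in[n-m+1]$ if $S[y]\in T[i+y-1]$ for all $y\in[m]$. A set $C\subseteq[n-m+1]$ is \emph{$m$-covering} if the intervals $[i,i+m-1]$, $i\in C$, have union $[n]$. Thus $S$ is a cover if its occurrences form an $m$-covering set.

\begin{observation}[cf.~\cite{C}]\label{obs:cov}
A set $C\subseteq[n-m+1]$ is $m$-covering if and only if consecutive elements of $C\cup\{1-m,n+1\}$ differ by at most $m$. If $C$ is an inclusion-minimal $m$-covering set, no position lies in three of its intervals.
\end{observation}

In the algorithms we assume $k\ge2$, replacing $k$ by 2 if necessary.

\subsection{Algorithmic Tools}

Following~\cite{C}, call a position $i$ \emph{ambiguous} if $T[y]$ and $T[i+y-1]$ are both non-solid for some $y$. The set $\A$ of ambiguous positions has at most $k^2$ elements.

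Theorem~4.4 of~\cite{C} finds, in $\Oh(nk^4)$ time, the shortest among the solid covers of the form $T[1]\cap T[i],\ldots,T[m]\cap T[i+m-1]$. A cover with an occurrence at a position $i\notin\A$ has this form. Since $T$ always has a cover of length $n$, we obtain the following.

\begin{lemma}[\cite{C}]\label{lem:easy}
In $\Oh(nk^4)$ time one can compute the length $m_0$ of a cover of $T$ such that all shorter covers occur only at ambiguous positions.
\end{lemma}

\subsection{Complexity Assumptions}\label{sec:hyp}

All algorithms in this paper are deterministic. A \emph{binary CSP} consists of variables with finite domains and of constraints, each listing the allowed pairs of values of two variables. An instance with $\nu$ variables and domains of size at most $D$ amounts to finding a $\nu$-clique in a graph with at most $\nu D$ vertices.

\begin{itemize}
\item $\FPT\ne\W$ says that $\kappa$-\textsc{Clique} on $N$ vertices has no $f(\kappa)N^{\Oh(1)}$-time algorithm with $f$ computable.
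\item The \emph{$k\times k$ Clique Hypothesis} says that binary CSP with $\nu$ variables and domain $[\nu]$ cannot be solved in $2^{o(\nu\log\nu)}$ time. The problem comes from~\cite{LMS}. Szeider proposed its hardness as a hypothesis in its own right; see~\cite[Section~1.1]{Molter}.
\item \emph{SH}~\cite{SH,MIT} says that for no $\eps>0$ can CNF-SAT instances of length $\ell$ be solved in $2^{\Oh(\ell^{1-\eps})}$ time.
\end{itemize}

In statements about $\FPT$ and $\W$ we use the standard effective meaning of $o(\cdot)$~\cite{FG,Molter}. That is, $h(k)=o(k)$ if there is a computable function $K$ such that $h(k)\le k/j$ for all integers $j\ge1$ and $k\ge K(j)$.

\section{Algorithm Parameterized by $k$ and $\sigma$}\label{sec:alg}

\subsection{Frames}

A \emph{frame} of length $m$ is an i-string $V$ obtained from $T[1..m]$ by replacing some non-solid symbols with solid ones. The non-solid positions of $V$ are its \emph{columns}. We denote their set by $Z$ and put $r=|Z|\le k$. A position $i\in[n-m+1]$ is a \emph{row} of $V$ if
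\begin{itemize}
\item $V[y]\in T[i+y-1]$ for every $y\in[m]\setminus Z$, and
\item $T[i+y-1]$ is non-solid for at least one $y\in Z$.
\end{itemize}
A row is determined by a column and a non-solid position of $T$. Hence the set $I$ of rows satisfies
\begin{equation}\label{eq:rows}
|I|\le rk.
\end{equation}

A \emph{solution} of $V$ consists of letters $(a_y)_{y\in Z}$ and an $m$-covering set $C\subseteq I$ such that $a_y\in T[i+y-1]$ for all $i\in C$ and $y\in Z$. Writing these letters into the columns turns $V$ into a cover of $T$. A solution is \emph{small} if $|C|\le 2k/r$.

\begin{lemma}\label{lem:frames}
In $nk^{\Oh(1)}$ time one can compute the length $m_1$ of a cover of $T$ and a list of at most $k^4$ frames, together with their rows, with the following property. If the shortest cover has length $m<m_1$, then some listed frame of length $m$ has a small solution.
\end{lemma}

\begin{proof}
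For every $m$ with $n-m+1\in\A$ and every $p\in\A\cap[n-m+1]$ we build a frame $V_{m,p}$. We start from $T[1..m]$ and replace each non-solid $T[y]$ with $T[p+y-1]$ whenever the latter is solid.

For each such frame, consider every $i\in\A\cap[n-m+1]$ for which $T[i+y-1]$ is solid in all columns $y$. We write these letters into the columns and test whether the occurrences of the resulting string at ambiguous positions form an $m$-covering set. Let $m_1$ be the minimum of $m_0$ from Lemma~\ref{lem:easy} and of the lengths that pass a test. The list consists of the frames with at least one column. All of this, including finding the rows, takes $k^{\Oh(1)}$ comparisons of strings of length at most $n$.

Let $S$ be a shortest cover and suppose that $m=|S|<m_1$. Then $S$ occurs only at ambiguous positions, one of which is $n-m+1$. Let $C$ be a minimal $m$-covering set of its occurrences. For $i\in C$, let $g(i)$ count the $y\in[m]$ for which $T[y]$ and $T[i+y-1]$ are both non-solid. Choose $p\in C$ minimizing $g$, and let $V=V_{m,p}$. This frame has $r=g(p)$ columns. As $S$ occurs at $1$ and at $p$, it agrees with $V$ outside the columns.

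Every $i\in C$ therefore meets the first condition for a row. If some $i\in C$ failed the second, then $S$ would have been tested, contradicting $m<m_1$. So $C\subseteq I$, and in particular $r\ge1$. The letters of $S$ and the set $C$ form a solution. By Observation~\ref{obs:cov},
\[
r|C|\le\sum_{i\in C}g(i)\le 2k,
\]
so this solution is small.
\end{proof}

It thus suffices to run on each listed frame a procedure that accepts whenever there is a small solution and accepts only if there is a solution. The answer is the minimum of $m_1$ and the lengths of the accepted frames.

\subsection{Two Ways to Solve a Frame}

Letters that belong to exactly the same sets $T[i+y-1]$, for $i\in I$ and $y\in Z$, are interchangeable in a solution. At most $|I|r\le k^3$ letters appear among these sets as solid symbols. Every other letter is characterized by its membership in the $k$ non-solid symbols of $T$. By radix sort, in $\sigma k^{\Oh(1)}$ time, we therefore shrink the alphabet of a frame to
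\[
\sigma'\le\min(\sigma,\,2^k+k^3)=2^{\Oh(\lambda)}
\]
representatives.

\begin{lemma}\label{lem:two}
Consider a frame with $r$ columns over an alphabet of size $\sigma'$.
\begin{enumerate}
\item[(a)] The existence of a solution can be decided in $(\sigma')^{r}k^{\Oh(1)}$ time.
\item[(b)] If $r\ge2$, the existence of a small solution can be decided in $2^{\Oh((k/r)\log r)}\sigma'k^{\Oh(1)}$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We try all letters $(a_y)_{y\in Z}$ and check whether the rows consistent with them form an $m$-covering set.

(b) We try all $C\subseteq I$ with $|C|\le2k/r$. For each we check that it is $m$-covering and that $\bigcap_{i\in C}T[i+y-1]\ne\emptyset$ for all columns $y$. An $N$-element set has at most $(eN/s)^s$ subsets of size at most $s$, for any real $1\le s\le N$. By~\eqref{eq:rows} we may take $N=rk$ and $s=2k/r$. This gives at most $(er^2/2)^{2k/r}$ sets.
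\end{proof}

Part (b) spends $\Oh(\log r)$ bits per occurrence, where the enumeration in~\cite{C} spends $\Oh(\log k)$. Section~\ref{sec:w1} depends on this difference.

\begin{theorem}\label{thm:alg}
Let $\lambda=\min(\log\sigma,k)$ and $\Phi=\sqrt{k\lambda\log(2k/\lambda)}$. The length of the shortest cover of an i-string can be computed in $2^{\Oh(\Phi)}+nk^{\Oh(1)}$ time.
\end{theorem}

\begin{proof}
Put $x=k/\lambda\ge1$ and $\rho=\sqrt{x\log 2x}$. Then $1\le\rho\le2x$ and $\Phi=\lambda\rho$. A frame with $r\le3\rho$ is solved by Lemma~\ref{lem:two}(a), with exponent $\Oh(\lambda r)=\Oh(\Phi)$. For $r>3\rho$ we use Lemma~\ref{lem:two}(b). Since $(\log r)/r$ decreases for $r\ge3$,
\[
\frac kr\log r\le\frac{k}{3\rho}\log 6x\le\frac{k\log2x}{\rho}=\lambda\rho=\Phi .
\]
The factors $\sigma'$ and $k^{\Oh(1)}$ are absorbed because $\Phi\ge\lambda$ and $\Phi\ge\sqrt k$.
\end{proof}

The upper bounds in Table~\ref{tab} follow. As $k,\sigma\le n$, we also get a subexponential bound in the length alone.

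\begin{corollary}\label{cor:n}
The length of the shortest cover of any i-string of length $n$ can be computed in $2^{\Oh(\sqrt n\log n)}$ time.
\end{corollary}

\begin{remark}
Switching from (a) to (b) at a large constant value of $r$ gives $2^{\eps k}n^{\Oh_\eps(1)}$ time for every $\eps>0$. The question for the next two sections is whether the degree of the polynomial can stay fixed as $\eps$ tends to zero.
\end{remark}

\section{Algorithm Parameterized by $k$ from an Algorithm for Cliques}\label{sec:w1}

Frames with many columns are already solved in $2^{o(k)}n^{\Oh(1)}$ time by Lemma~\ref{lem:two}(b). We turn each remaining frame into a clique instance by cutting its covering set into a few short pieces. A similar cutting of long witnesses is used in~\cite{ALW}.

\begin{lemma}\label{lem:csp}
Let $3\le t\le k$, and let $V$ be a frame with $r\le t$ columns. In time polynomial in $N=\sigma+(k^2+1)2^{\lceil k/t\rceil}$ one can build a binary CSP with at most $t^2+t$ variables and domains of size at most $N$ that is satisfiable if and only if $V$ has a solution.
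\end{lemma}

\begin{proof}
By~\eqref{eq:rows} we have $|I|\le tk\le k^2$. Cut the increasing list of rows into consecutive, possibly empty groups $I_1,\ldots,I_{t^2}$, each of size at most $\lceil k/t\rceil$.

For every column $y$ there is a variable $a_y$ with domain $\Sigma$. For every group there is a variable $w_j$. Its values are the pairs $(p_j,C_j)$ with
\[
p_j\in\{1-m\}\cup I_1\cup\dots\cup I_{j-1},\qquad C_j\subseteq I_j,
\]
such that consecutive elements of $\{p_j\}\cup C_j$ differ by at most $m$. For $j=t^2$ we also require $\max(\{p_j\}\cup C_j)=n-m+1$. There are two kinds of constraints.
\begin{itemize}
\item Between $w_j$ and $w_{j+1}$: \ $p_{j+1}=\max(\{p_j\}\cup C_j)$.
\item Between $w_j$ and $a_y$: \ $a_y\in T[i+y-1]$ for all $i\in C_j$.
\end{itemize}
The first kind forces $p_j=\max(\{1-m\}\cup C_1\cup\dots\cup C_{j-1})$. By Observation~\ref{obs:cov}, the assignments to the $w_j$ that satisfy these constraints correspond exactly to the $m$-covering sets $C=\bigcup_jC_j\subseteq I$. The second kind says that $C$ and the letters $a_y$ form a solution.
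\end{proof}

\begin{theorem}\label{thm:up}
If $\FPT=\W$, the length of the shortest cover of an i-string can be computed in $2^{o(k)}n^{\Oh(1)}$ time.
\end{theorem}

\begin{proof}
By assumption, a binary CSP with $\kappa$ variables and domain size $N$ can be solved in $f(\kappa)N^{\Oh(1)}$ time for a computable $f$. Fix a program for $f$. Let $t=t(k)\le k$ be largest such that this program computes $f(1),\ldots,f(t^2+t)$ within $k$ steps in total and all these values are at most $k$. The function $t(k)$ is non-decreasing, unbounded and computable in $k^{\Oh(1)}$ time. If $t<3$, then $k$ is bounded by a constant and Theorem~\ref{thm:alg} applies.

Otherwise we apply Lemma~\ref{lem:frames}. A frame with $r\le t$ is solved through Lemma~\ref{lem:csp} in $kN^{\Oh(1)}=2^{\Oh(k/t)}n^{\Oh(1)}$ time. A frame with $r>t$ is solved by Lemma~\ref{lem:two}(b) in $2^{\Oh((k/t)\log t)}n^{\Oh(1)}$ time. Finally, $(k/t)\log t=o(k)$ in the effective sense.
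\end{proof}

\section{Hardness Results}\label{sec:hard}

All our lower bounds for general i-strings pass through one intermediate problem.

\begin{problem}[\textsc{Common Point}]
We are given pairwise disjoint non-empty sets $D_1,\ldots,D_r$ and, for all $j\in[c]$ and $x\in[q]$, a \emph{box} $B_{j,x}=B_{j,x,1}\times\dots\times B_{j,x,r}$ with $B_{j,x,y}\subseteq D_y$. Decide whether $\bigcap_{j\in[c]}\bigcup_{x\in[q]}B_{j,x}\ne\emptyset$.
\end{problem}

We call $\bigcup_xB_{j,x}$ the $j$-th \emph{requirement}. Disjointness of the sets $D_y$ can always be arranged by tagging their elements with $y$.

\subsection{Requirement Gadgets}

As in~\cite{C}, a prefix of the text fixes the form of the cover, and each gadget tests the cover by forcing a shifted occurrence. Here every letter of the point also identifies its coordinate. This lets a single symbol of the text store unrelated tests for different shifts, so that $q$ arbitrary boxes cost only $\Oh(r+q)$ non-solid symbols.

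Let $\Sigma=D_1\cup\dots\cup D_r\cup\{\#,0,\$\}$, where the last three letters are new. Put $L=\max(q,\lceil\sigma/c\rceil)$ and
\[
U=\#^q\,D_1D_2\cdots D_r\,0^L\,\$,\qquad d=|U|=q+r+L+1 .
\]
For a point $a\in D_1\times\dots\times D_r$, let $S_a=\#^qa_1\cdots a_r0^L\$$. Let $U'$ be $U$ with its last $q$ symbols replaced by $\hole$, and let $U''$ be $U$ with its first $q$ symbols replaced by $\hole$. For $j\in[c]$ and $z\in[r+q-1]$ define
\[
E_{j,z}=\{\#,0\}\cup\bigcup_{x+y-1=z}B_{j,x,y},\qquad
M_j=\#\,E_{j,1}\cdots E_{j,r+q-1}\,0^{L-q+1}.
\]
Note that $|M_j|=d-q$. The gadget for the $j$-th requirement is $G_j=U'M_jU''$; see Figure~\ref{fig}.

\begin{figure}[h]
\[
\begin{array}{r|ccc|cccccc|ccc}
G_j:\ \cdots&\hole&\hole&\hole&\#&E_{j,1}&E_{j,2}&E_{j,3}&E_{j,4}&0&\hole&\hole&\hole\\\hline
x=1& &\#&\#&\#&a_1&a_2&0&0&0&\$& & \\
x=2& & &\#&\#&\#&a_1&a_2&0&0&0&\$& \\
x=3& & & &\#&\#&\#&a_1&a_2&0&0&0&\$
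\end{array}
\]
\caption{The three possible alignments of $S_a$ over $M_j$ for $q=L=3$ and $r=2$.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:gadget}
If $a\in B_{j,x}$ for some $x$, then $S_a$ covers $G_j$. Conversely, if an occurrence of $S_a$ in a text containing $G_j$ covers the first position of $M_j$, then $a\in B_{j,x}$ for some $x$.
\end{lemma}

\begin{proof}
Number the positions of $M_j$ from $0$ to $d-q-1$. The letter $\#$ appears in $S_a$ only in the first $q$ places. So an occurrence covering position $0$ must start at position $x-q$ for some $x\in[q]$.

Consider such an alignment. It contains all of $M_j$. It extends $q-x$ positions to the left and $x$ positions to the right of $M_j$, and there it meets only don't cares. The letter $a_y$ lies at position $x+y-1$. The zeros of $S_a$ lie at positions $x+r,\ldots,x+d-q-2$, which include the solid zeros $r+q,\ldots,d-q-1$ of $M_j$. Each $E_{j,z}$ not facing one of the $a_y$ faces $\#$ or $0$, and contains both.

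Hence the alignment is an occurrence if and only if $a_y\in E_{j,x+y-1}$ for all $y$. Since the sets $D_y$ are disjoint, this means $a\in B_{j,x}$. Both claims follow, as $S_a$ also matches $U'$ and $U''$.
\end{proof}

\begin{lemma}\label{lem:red}
From an instance of \textsc{Common Point} one can build in polynomial time an i-string $T$ and an integer $d$ such that the answer is positive if and only if $T$ has a cover of length at most $d$. Moreover,
\[
\sigma=3+\sum_y|D_y|,\qquad (r+q-1)c\le k\le4(r+q)c,\qquad \sigma\le n=\Oh((r+q)c+\sigma).
\]
\end{lemma}

\begin{proof}
Let $T=UG_1\cdots G_c$. Each gadget has between $r+q-1$ and $3(r+q)$ non-solid symbols, and $U$ has at most $r$. Also $cL\le n\le4cd$. This gives the stated bounds.

If $a$ meets all requirements, then $S_a$ matches $U$ and covers each gadget by Lemma~\ref{lem:gadget}. Thus it covers $T$.

Conversely, let $S$ be a cover with $|S|\le d$. It matches a prefix of $U$. It ends with $\$$, because $T$ does. Only the last symbol of $U$ contains $\$$, so $|S|=d$ and $S=S_a$ for some point $a$. By Lemma~\ref{lem:gadget}, this point meets all requirements.
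\end{proof}

\subsection{Main Negative Results}

The first reduction compares vertex names bit by bit, as in reductions from \textsc{Clique} to \textsc{Set Cover}~\cite{Lin}.

\begin{theorem}\label{thm:main}
The length of the shortest cover of an i-string can be computed in $2^{o(k)}n^{\Oh(1)}$ time if and only if $\FPT=\W$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:up}. For the other, suppose that there is a $2^{h(k)}n^{\Oh(1)}$-time algorithm, where $h(k)\le k/j$ for all $k\ge K(j)$ and $K$ is computable.

Take an instance of $\kappa$-\textsc{Clique} with $\kappa\ge2$ and at least one edge. Name its $N$ vertices by strings of $\lceil\log N\rceil$ bits. We build a \textsc{Common Point} instance with a coordinate for each pair $\{u,v\}\subseteq[\kappa]$. Its domain consists of the maps that send $u$ and $v$ to two adjacent vertices.

For each $u\in[\kappa]$ and each bit position $b$ there is a requirement with two boxes, indexed by the bit values. The box for the value $x$ demands that, in every coordinate $\{u,v\}$, the $b$-th bit of the image of $u$ is $x$. It does not restrict the other coordinates. A point meets all requirements exactly when its coordinates agree on the image of every $u$. Such a point exists exactly when the graph has a $\kappa$-clique.

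Here $r=\binom\kappa2$, $q=2$ and $c=\kappa\lceil\log N\rceil$. Lemma~\ref{lem:red} yields a text with $n=\Oh(\kappa^3N^2)$ and $k\le g\log N$, for an integer $g=\Oh(\kappa^3)$ computable from $\kappa$. If $k\ge K(g)$, then $2^{h(k)}\le2^{k/g}\le N$, and the assumed algorithm runs in polynomial time. If $k<K(g)$, then Theorem~\ref{thm:alg} takes $2^{\Oh(K(g))}+n^{\Oh(1)}$ time. So \textsc{Clique} is fixed-parameter tractable.
\end{proof}

In particular, the running time obtained in~\cite{C} for partial words is unattainable for general i-strings unless $\FPT=\W$. For smaller alphabets we use the following reduction.

\begin{lemma}\label{lem:group}
Let $1\le r\le\nu$ and $D\ge2$. A binary CSP with $\nu$ variables and domain $[D]$ reduces to the covering problem for an i-string with
\[
(r+D-1)\nu\le k\le4(r+D)\nu,\qquad \sigma\le rD^{\lceil\nu/r\rceil}+3,\qquad n=\Oh(k+\sigma),
\]
in time polynomial in $n$.
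\end{lemma}

\begin{proof}
Split the variables into $r$ non-empty groups of size at most $\lceil\nu/r\rceil$, and let $D_y$ be the set of assignments to the $y$-th group. A point is then an assignment to all variables.

There is a requirement for each variable $v$, with a box for each $x\in[D]$. An assignment $\alpha\in D_y$ belongs to $B_{v,x,y}$ if two conditions hold:
\begin{itemize}
\item $\alpha(v)=x$, in case $v$ is in the $y$-th group;
\item for every $u\ne v$ in that group, the values $\alpha(u)$ for $u$ and $x$ for $v$ satisfy all constraints between $u$ and $v$.
\end{itemize}
A point lies in $B_{v,x}$ exactly when it gives $v$ the value $x$ and satisfies all constraints involving $v$. So the common points are the satisfying assignments. Now apply Lemma~\ref{lem:red} with $c=\nu$ and $q=D$.
\end{proof}

\begin{theorem}\label{thm:kk}
Under the $k\times k$ Clique Hypothesis, the shortest cover of an i-string cannot be found in $2^{o(\sqrt k\log k)}n^{\Oh(1)}$ time, even if $\sigma\le k$. Nor can it be found in $2^{o(\sqrt n\log n)}$ time.
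\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:group} with $r=D=\nu\ge3$. Then $\sigma\le\nu^2+3\le k$, and both $k$ and $n$ are $\Theta(\nu^2)$. Either algorithm would solve the CSP in $2^{o(\nu\log\nu)}$ time.
\end{proof}

\begin{theorem}\label{thm:sh}
Fix $0<\beta<1$ and $\eps>0$. Under SH, the shortest cover of an i-string with $\log\sigma=\Oh(k^\beta)$ cannot be found in $2^{\Oh(k^{(1+\beta)/2-\eps})}n^{\Oh(1)}$ time.
\end{theorem}

\begin{proof}
A CNF formula of length $\ell$ is equisatisfiable with a 3-CNF formula with $\nu=\Oh(\ell)$ clauses. The latter is a binary CSP with domain $[3]$: each clause selects one of its literals, and no two selected literals may be complementary.

Let $\gamma=(1-\beta)/(1+\beta)$ and apply Lemma~\ref{lem:group} with $r=\lceil\nu^\gamma\rceil$. Then $k=\Theta(\nu^{1+\gamma})$, so $k^{(1+\beta)/2}=\Theta(\nu)$. Moreover $\log\sigma=\Oh(\nu^{1-\gamma})=\Oh(k^\beta)$ and $n=2^{\Oh(\nu^{1-\gamma})}$. The assumed algorithm would decide satisfiability in $2^{\Oh(\ell^{1-\min(\eps,\gamma)})}$ time.
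\end{proof}

\begin{remark}
Take $r=D=\lceil\nu^\gamma\rceil$ in Lemma~\ref{lem:group}, for any fixed $0<\gamma\le1$. This gives $\Phi=\Oh(\nu\log\nu)$ and $n=2^{o(\nu\log\nu)}$. So a $2^{o(\Phi)}n^{\Oh(1)}$-time algorithm for the corresponding alphabet size would solve binary CSP with domain size $\nu^\gamma$ in $2^{o(\nu\log\nu)}$ time.
\end{remark}

\subsection{Partial Words}\label{sec:partial}

A partial word cannot store unrelated tests for different shifts. It can still test one pattern at an arbitrary list of shifts.

\begin{problem}[\textsc{Listed Patterns}]
We are given $r\ge2$, partial words $P_1,\ldots,P_c$ of length at most $r$ over an alphabet $\Sigma\supseteq\{0,1\}$, and lists $X_j\subseteq[r-|P_j|+1]$. Decide whether there is $a\in\Sigma^r$ such that, for every $j$, the pattern $P_j$ matches $a[x..x+|P_j|-1]$ for some $x\in X_j$.
\end{problem}

\begin{lemma}\label{lem:listed}
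\textsc{Listed Patterns} reduces in polynomial time to the covering problem for a partial word of length $\Oh(rc)$ over the same alphabet.
\end{lemma}

\begin{proof}
Let $\Lambda_j$ have length $r$, with $\Lambda_j[r+1-x]=\hole$ for $x\in X_j$ and zeros elsewhere. Define
\[
U=0\,1^{2r}\,0^r\,1\,0^r\,\hole^r\,0,\qquad d=|U|=5r+3,\qquad Q_j=1^{r+1}\,\hole^r\,\Lambda_j\,\hole^r\,P_j,
\]
\[
T=UU\,\hole^dQ_1\,\hole^dQ_2\cdots\hole^dQ_c\,\hole^d .
\]
We claim that the answer is positive if and only if $T$ has a cover of length at most $d$.

Let $S$ be such a cover. If $|S|\le2r+1$, then $S=01^t$ for some $t$. For $t=0$ it cannot cover $T[2]=1$. For $t\ge1$ it cannot cover $T[2r+2]=0$, since $T[2r+3]=0$. So $S$ begins with $01^{2r}$, which occurs in $UU$ only at positions $1$ and $d+1$. Hence only the occurrence of $S$ at position $1$ can cover position $d$. It follows that $S=01^{2r}0^r10^ra0$ for some $a\in\Sigma^r$.

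Now let $S$ be any string of this form. It begins and ends with $0$, so an occurrence covering $Q_j[1]$ contains the whole block $1^{r+1}$. In $S$, this block appears only inside the first run of ones. Thus $Q_j[z]$ is aligned with $S[z+x]$ for some shift $x\in[r]$.

Under this alignment, $\Lambda_j[r+1-x]$ faces $S[3r+2]=1$, and the rest of $\Lambda_j$ faces zeros. So $\Lambda_j$ matches exactly when $x\in X_j$. In that case all of $Q_j$ lies inside the alignment, $P_j$ faces $a[x..x+|P_j|-1]$, and the parts of $S$ outside $Q_j$ face don't cares.

Therefore, if $S$ is a cover, then $a$ is a solution. Conversely, if $a$ is a solution, then each $Q_j$ lies inside an occurrence of $S$. As $S$ also matches $U$ and $\hole^d$, it is a cover.
\end{proof}

Call a binary CSP with $\nu$ variables \emph{sparse} if each variable is in at most three constraints and the common domain has size $D\le\nu^{1/5}$. The next proof guesses how often each type of constraint is used, an idea from the lower bound for subgraph isomorphism of Cygan et al.~\cite{Cygan}. Its first step is routing in the style of Clos~\cite{Clos}.

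\begin{theorem}\label{thm:partial}
Suppose that shortest covers of partial words can be found in $2^{\varphi(k)}n^{\Oh(1)}$ time, with $\varphi$ non-decreasing. Then sparse CSP can be solved in $2^{\varphi(\Oh(\nu^2))+o(\nu)}$ time. If the assumption holds only for binary partial words, sparse CSP can be solved in $2^{\varphi(\Oh(\nu^2\log\nu))+o(\nu)}$ time.
\end{theorem}

\begin{proof}
\emph{Step 1: a layout with few distances.}
Let $w=\lceil\sqrt\nu\rceil$. Place the variables in distinct cells of the first $w$ columns of a grid with $w$ rows and $7w$ columns. Each grid row meets at most $3w$ constraints. So the constraints joining different grid rows can be greedily colored with $6w$ colors in such a way that those meeting a common row get different colors.

For such a constraint on $(u,v)$ with color $\chi$, put new variables $u'$ and $v'$ in column $w+\chi$ of the rows of $u$ and $v$. Replace the constraint by $u=u'$, $v=v'$, and the original relation on $(u',v')$. The new instance is equivalent and has $c=\Oh(\nu)$ constraints. Each variable is still in at most three of them, and each constraint lies within one row or one column.

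Number the cells row by row from $0$, and give the variable in cell $\pi$ the position $4\pi+1$. Let $r=28w^2$. A constraint $e$ now has two positions $p_e<p'_e$, and $p'_e-p_e$ takes at most $8w$ values. We also give $e$ a private position $z_e\in\{p_e+1,p_e+2,p_e+3\}$, different for different constraints. The \emph{shape} of $e$ is $(z_e-p_e,\,p'_e-p_e)$. There are at most $24w$ shapes.

\emph{Step 2: guessing types.}
A \emph{type} consists of a shape and a pair $(\alpha,\beta)\in[D]^2$. There are $\Oh(\nu^{9/10})$ types, so there are at most $(c+1)^{\Oh(\nu^{9/10})}=2^{o(\nu)}$ multisets of $c$ types. For each multiset we build an instance of \textsc{Listed Patterns}.

Suppose that the $j$-th element of the multiset has shape $(z,p')$ and pair $(\alpha,\beta)$. The pattern $P_j$ has length $p'+1$. It has $\alpha$ at offset $0$, a new letter $\iota_j$ at offset $z$, the letter $\beta$ at offset $p'$, and don't cares elsewhere. The list $X_j$ consists of the positions $p_e$ of the constraints $e$ that have this shape and allow $(\alpha,\beta)$.

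Suppose that the CSP has a satisfying assignment. It gives each constraint a type, and we take the multiset of these types. Write the assignment at the positions of the variables, and write $\iota_j$ at the private position of the constraint that contributed the $j$-th type. This solves the instance.

Conversely, suppose that a string $a$ solves one of the instances. Each $P_j$ matches at $p_{e(j)}$ for a constraint $e(j)$ of the right shape that allows its pair, and then $a[z_{e(j)}]=\iota_j$. The letters $\iota_j$ are distinct, so $j\mapsto e(j)$ is injective. As there are $c$ patterns and $c$ constraints, it is a bijection. Thus the letters of $a$ at the positions of the variables satisfy every constraint.

\emph{Step 3: covering.}
By Lemma~\ref{lem:listed}, each instance becomes a partial word with $k\le n=\Oh(\nu^2)$. For the binary alphabet, first encode the letters by distinct blocks of $b=\Oh(\log\nu)$ bits. Replace $\hole$ by $\hole^b$, $r$ by $rb$, and each list entry $x$ by $(x-1)b+1$. The lists allow only matches aligned with the blocks, so the instance stays equivalent. Now $k\le n=\Oh(\nu^2\log\nu)$.
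\end{proof}

To put this in context, consider Boolean CSPs with $N$ variables and polynomial-time constraints whose scopes have size at most $N^{9/10}$ and total size $\Oh(N)$. The reported 3-SAT algorithms extend to solve them in $2^{\Oh(N/\sqrt{\log N})}$ time~\cite[Theorem~2.2]{KKN}. For sparse CSP this gives $2^{\Oh(\nu\sqrt{\log\nu})}$, the best bound we know. By Theorem~\ref{thm:partial}, that bound would be beaten by an exponent $o(\sqrt{k\log k})$ for partial words, or by an exponent $o(\sqrt k)$ for binary partial words. The reduction of~\cite{C} derives from the latter only a subexponential algorithm for 3-SAT.

\section{Conclusions}

The complexity of covering an indeterminate string is governed by the alphabet as well as by $k$. The exponent grows from $\sqrt k\log k$ for polynomial alphabets to $k$ for unrestricted ones. It is optimal at the first end under the $k\times k$ Clique Hypothesis, and in between, up to a factor $k^{o(1)}$, under SH. At the second end, its optimality is equivalent to $\FPT\ne\W$.

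The exact logarithmic factor for partial words remains open, and by Theorem~\ref{thm:partial} it is tied to the complexity of sparse constraint satisfaction. It is also open whether the exponent $\sqrt{k\log k}$ for constant alphabets can be improved.

\end{document}
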